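\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\usepackage{amssymb}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Images of polynomials on simple algebras]
{Images of homogeneous polynomials on matrix algebras and other simple algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{16R30; 16S50; 17A36; 17B01; 14L30.}

\keywords{images of noncommutative polynomials, Kaplansky's question, generic matrices, covariants}

\begin{abstract}
A question attributed to Kaplansky asks which subsets of the matrix algebra $M_n(K)$ are images of noncommutative polynomials. Chuang answered it for finite $K$. We prove that for algebraically closed $K$, a Zariski dense subset is the image of a homogeneous polynomial if and only if it is a constructible cone stable under conjugation. More generally, whether a cone with these two properties is an image depends only on its closure. Two variables always suffice, and for $n=2$ we obtain the full list of the images of homogeneous polynomials. Over any infinite perfect field, a set containing zero and a dense open cone is an image if and only if it is Diophantine and stable under conjugation. In characteristic zero the characterizations hold for every finite dimensional central simple algebra, associative or not. The proofs combine generic algebras, covariants and interpolation along disjoint hypersurfaces.
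\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A theorem of Chuang \cite{C} says that over a finite field $K$, every subset of $M_n(K)$ which contains $0$ and is stable under conjugation is the set of values of a polynomial. Here we prove counterparts of this theorem over infinite fields.

For a noncommutative polynomial $f(x_1,\dots,x_m)$ without constant term, put
\[
\im f=\{f(a_1,\dots,a_m)\mid a_1,\dots,a_m\in M_n(K)\}.
\]
The question of which sets arise in this way is attributed to Kaplansky, see \cite{KMR1,S}. Suppose first that $K$ is algebraically closed and $f$ is homogeneous. Then $\im f$ is a cone, it is stable under conjugation, and it is constructible by Chevalley's theorem. These conditions are not sufficient. For $n\ge2$ the nilpotent matrices satisfy them, but do not form an image, because the algebra of generic matrices is a domain.

Our Theorem~\ref{thm:main} shows that all further restrictions concern the Zariski closure. A constructible cone $S$ stable under conjugation is the image of a homogeneous polynomial if and only if
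\[
\overline S=\overline{F(M_n(K)^q)}
\]
for some equivariant polynomial map $F:M_n(K)^q\to M_n(K)$, homogeneous of positive degree. In particular, \emph{every} such cone which is dense in $M_n(K)$ or in $sl_n(K)$ is an image. \v Spenko \cite{S} realized certain open cones, with zero adjoined, and left the case of an arbitrary invariant open cone undecided. The dense images were not determined even for $n=2$, where Kanel-Belov, Malev and Rowen \cite{KMR1} had found all the others. We complete their list in Corollary~\ref{cor:small}. In Theorem~\ref{thm:two} we show that, for every $n$, the polynomial may be taken in two variables, or may be taken homogeneous in each variable.

The method also applies to sets which are not cones and to fields which are not algebraically closed. Let $K$ be infinite and perfect, and let $S$ contain $0$ and the complement of a homogeneous hypersurface. By Theorem~\ref{thm:diophantine}, $S$ is an image if and only if it is stable under conjugation and Diophantine over $K$.

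Associativity plays no role in Theorems~\ref{thm:diophantine} and~\ref{thm:main}. We prove them for any finite dimensional central simple algebra with smooth automorphism group. In characteristic zero this includes all central simple Lie, Jordan and alternative algebras.

Multiplication by a central polynomial can remove a closed cone from an image. The difficulty is to put a prescribed part of that cone back, and nothing more. We divide this part into finitely many pieces and reach each piece by a family of arcs. The families are then placed along pairwise disjoint hypersurfaces of one affine space, where they can be interpolated simultaneously (Section~\ref{sec:construction}).

We do not classify the possible closures for general $n$. Our polynomials are not multilinear, so the results do not decide the L'vov--Kaplansky conjecture.

\section{Preliminaries}\label{sec:prel}

The standard facts used below can be found in the following books:
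\begin{itemize}
\item for rings with polynomial identities, Rowen \cite{Ro};
\item for multiplication algebras, Jacobson \cite[Chapter X]{J};
\item for algebraic groups and fields of definition, Borel \cite{B}.
\end{itemize}

\subsection{Images of polynomials}\label{subsec:images}

From now on $K$ is an infinite perfect field and $A$ is a $d$-dimensional $K$-algebra, not necessarily associative. We assume that $A$ is \emph{central simple}, that is, $A^2\ne0$ and $A\otimes\bar K$ is simple. We also assume that the automorphism group scheme $G$ of $A$ is smooth. This is automatic in characteristic zero, and it holds for $A=M_n(K)$, $G=\mathrm{PGL}_n$, in every characteristic. Varieties are reduced and defined over $K$.

A \emph{polynomial} is an element of the free nonassociative algebra without unit, or the map $A^m\to A$ which it induces. If $A$ is associative or Lie, it may be read as an associative or a Lie polynomial. Ordinary commutative polynomials in the coordinates are called polynomial \emph{functions} or polynomial \emph{maps}.

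\begin{definition}
A subset $S\subseteq A$ is \emph{invariant} if it is stable under $G(K)$. It is a \emph{cone} if $0\in S$ and $KS\subseteq S$. It is \emph{Diophantine} if $S=\psi(E(K))$ for a morphism $\psi:E\to A$ from an affine variety. A \emph{covariant} is a $G$-equivariant polynomial map $A^q\to A$.
\end{definition}

Over an algebraically closed field, Diophantine means constructible. Every polynomial is a covariant, and its image is invariant, Diophantine, and contains $0$.

Analogues of Chuang's theorem were proved by Lubotzky \cite{L} for words on finite simple groups, and by Kishnani and Singh \cite{KS} for simple Chevalley Lie algebras over finite fields of very good characteristic. Over algebraically closed fields of characteristic zero, \v Spenko \cite{S} realized the sets $\{0\}\cup(M_n(K)\setminus Y)$, where $Y$ is an invariant conical hypersurface or, more generally, a cone defined by trace polynomials. Her polynomials are products of a variable and a central polynomial. Similar examples for $n=2$, and one whose image is not of this shape, appear in \cite{KMR1}. The survey \cite{KMRY} describes much further work, mostly on multilinear polynomials.

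There is also a commutative precedent. Arzhantsev \cite{A} proved that a closed irreducible cone is the image of an affine space if and only if it is unirational; see \cite{AKZ} for complete varieties. We shall not use these results.

\subsection{The generic basis}\label{subsec:generic}

Let $\Omega=K(A^d)$. The projections $A^d\to A$ define \emph{generic elements} $u_1,\dots,u_d$, which form an $\Omega$-basis $u$ of $A\otimes\Omega$. Write
\[
u_iu_j=\sum_{l=1}^d\gamma_{ij}^lu_l,\qquad
k=K(\gamma_{ij}^l)\subseteq\Omega,\qquad D=\bigoplus_{i=1}^d ku_i .
\]
Thus $D$ is a $k$-algebra and $D\otimes_k\Omega=A\otimes\Omega$. We denote by $\zeta=(\zeta_1,\dots,\zeta_d)$ the coordinates with respect to $u$. The map sending a basis to its structure constants is an orbit map of $\mathrm{GL}_d$ with stabilizer $G$. As $G$ is smooth, the extension $\Omega/k$ is separable.

\begin{lemma}\label{lem:descent}
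{\rm (i)} A covariant written in the basis $u$ has its coefficients in $k$.

{\rm (ii)} Let $Y\subsetneq X\subseteq A$ be closed subvarieties, where $Y$ is a $G$-stable cone. Then there is a homogeneous $\beta\in k[\zeta]$ which vanishes on $Y_\Omega$ but not on $X_\Omega$.
\end{lemma}

\begin{proof}
Let $\sigma$ be a $k$-automorphism of $\bar\Omega$. The bases $u$ and $\sigma(u)$ of $A\otimes\bar\Omega$ have the same structure constants, so they differ by an element of $G(\bar\Omega)$. Hence $\sigma$ fixes the coefficients in (i). For the same reason, acting on coefficients, it preserves each homogeneous component of the ideal of $Y$ in $\bar\Omega[\zeta]$. It therefore fixes the reduced echelon basis of that component.

All these coefficients lie in $\Omega$, and being fixed by every $\sigma$, they are purely inseparable over $k$. So they lie in $k$. This proves (i), and shows that the ideal of $Y_\Omega$ is spanned by forms over $k$. One of these forms does not vanish on $X_\Omega$.
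\end{proof}

Call a polynomial function $c:A^m\to K$ a \emph{multiplier} if $c\cdot\mathrm{id}_A$ belongs to the unital $K$-algebra generated by the left and right multiplications $L_f$, $R_f$, where $f$ runs over the polynomials in $m$ variables. The multipliers form a graded algebra which is stable under substitution of polynomials. The product of a multiplier and a polynomial is a polynomial.

The next proof begins by identifying $D$ with the central localization of the algebra of generic elements. This is classical for matrices \cite{Ro}, and the method is known for nonassociative algebras, cf.\ \cite{PS,Ra}.

\begin{lemma}\label{lem:denominators}
Let $\Lambda\subseteq k$ be a finitely generated $K$-subalgebra. There is a nonempty affine open set $U\subseteq A^d$, consisting of bases, such that $\Lambda\subseteq K[U]$ and the following holds. Whenever $\phi_1,\dots,\phi_d\in\Lambda[\xi_1,\dots,\xi_r]$ have no constant terms, the set
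\begin{equation}\label{eq:values}
\Big\{\sum_{l=1}^d\phi_l(b;\xi)\,b_l\ \Big|\ b=(b_1,\dots,b_d)\in U(K),\ \xi\in K^r\Big\}
\end{equation}
is the image of a polynomial. Here $\phi_l(b;\xi)$ means that the coefficients of $\phi_l$ are evaluated at $b$.
\end{lemma}

\begin{proof}
Let $\mathcal M$ be the unital $K$-algebra generated by the $L_f,R_f$ with $f$ a polynomial in $u_1,\dots,u_d$. Since $A$ is central simple, Burnside's theorem gives $\Omega\mathcal M=\End_\Omega(A\otimes\Omega)$. Hence $\mathcal M$ is a prime PI-algebra, and its center $C$ is the algebra of multipliers on $A^d$. Let $k'$ be the field of fractions of $C$. As $\mathcal M$ preserves $D$, we have $k'\subseteq k$.

By the Posner--Rowen theorem, the localization of a prime PI-algebra at its nonzero central elements is central simple over the fraction field of its center. Consequently
\[
k'\mathcal M\otimes_{k'}\Omega\cong\End_\Omega(A\otimes\Omega).
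\]
The linear map $\rho:y\mapsto(L_y,R_y)$ is injective, since its kernel is a proper ideal. So the $\rho(u_l)$ are linearly independent, and the relation $\rho(u_iu_j)=\sum_l\gamma_{ij}^l\rho(u_l)$ between elements of $\mathcal M\oplus\mathcal M$ has its coefficients in $k'$. Thus $k'=k$, and $k\mathcal M=\End_k(D)$ by dimension.

Every $k$-linear endomorphism of $\End_k(D)$ has the form $T\mapsto\sum_jP_jTQ_j$. Using the injectivity of $\rho$ again, we can write, for each $i$,
\[
\zeta_i(y)\,\mathrm{id}=\sum_jP_jL_yQ_j+\sum_jP'_jR_yQ'_j,
\qquad P_j,Q_j,P_j',Q_j'\in k\mathcal M .
\]
Clearing denominators, we find $0\ne h\in C$ such that the functions
\begin{equation}\label{eq:ci}
c_i(u,y)=h(u)\zeta_i(y),\qquad i=1,\dots,d,
\end{equation}
are multipliers, and $h\lambda\in C$ for every $\lambda$ in a finite generating set of $\Lambda$. Put $U=\{h\ne0\}$. The $c_i$ are linear in $y$, and $c_i(u,u_j)=\delta_{ij}h$. Hence $U$ consists of bases.

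Now substitute $\xi_j=h^Nc_1(u,y_j)$, with new variables $y_1,\dots,y_r$. As $\phi_l$ has no constant term, for large $N$ it becomes $h$ times a multiplier. So $\sum_l\phi_lu_l$ becomes a polynomial. It vanishes where $h=0$. At a point $b\in U(K)$, the $\xi_j$ take arbitrary values as the $y_j$ vary. The image is therefore the set \eqref{eq:values}, which contains $0$.
\end{proof}

\begin{lemma}\label{lem:homogenize}
If a cone $S$ is the image of a polynomial, then it is the image of a homogeneous polynomial.
\end{lemma}

\begin{proof}
Let $c(u,y)$ be a nonzero homogeneous component of $c_1$ in \eqref{eq:ci}, of degree $e$. In a disjoint set of variables put $c'=c(u',y'y'')$. This multiplier has degree $e+1$, and it is nonzero because $A^2=A$. Each of $c,c'$ is linear in one of its variables, so each takes the value $1$.

Let $S=\im f$, where $f=f_1+\dots+f_N$ is the decomposition into homogeneous components and the variables $x$ of $f$ are distinct from those above. Then
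\[
\tilde f=\sum_{j=1}^Nc^{\,j}(c')^{N+1-j}f_j
\]
is homogeneous of degree $(N+1)(e+1)$. Its value is $0$ if $c'=0$, and is $(c')^{N+1}f(cx/c')\in S$ otherwise. For $c=c'=1$ we get all of $S$.
\end{proof}

\subsection{Hypersurface models and arcs}\label{subsec:geometry}

We need two familiar facts from algebraic geometry in a slightly adjusted form.

\begin{lemma}\label{lem:chart}
Let $\Lambda\subseteq C$ be finitely generated $K$-domains whose fraction fields form a separable extension. Then the localization of $C$ at some nonzero element is isomorphic, as a $\Lambda$-algebra, to
\[
C_\eta=\Lambda[z,\eta^{-1},\theta]/(p).
\]
Here $z$ is a finite set of variables, $0\ne\eta\in\Lambda[z]$, $p\in\Lambda[z,\theta]$, the element $p(z,0)$ divides $\eta$, and $\partial p/\partial\theta$ is invertible in $C_\eta$.
\end{lemma}

\begin{proof}
Choose a separating transcendence basis $z$ and a nonzero primitive element $\theta$ of the fraction field $L$ of $C$. Let $p$ be the minimal polynomial of $\theta$ with denominators cleared. Take $\eta$ divisible by the leading coefficient, the constant term and the discriminant of $p$. Then $C_\eta$ is a subring of $L$ with the stated properties.

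Any given element of $L$ belongs to $C_\eta$ once $\eta$ is replaced by a suitable multiple. So we may assume $C\subseteq C_\eta$. Then $C[\omega^{-1}]=C_\eta[\omega^{-1}]$ for some nonzero $\omega\in C$. After a further such replacement $C_\eta$ contains $\omega^{-1}$, and is a localization of $C[\omega^{-1}]$ at one element.
\end{proof}

\begin{lemma}\label{lem:arcs}
Let $K$ be algebraically closed. Let $F:A^q\to A$ be a nonzero homogeneous polynomial map of positive degree, and let $X$ be the closure of its image. Let $Y'\subsetneq X$ be closed, and let $Z\subseteq X$ be closed and irreducible. Then there are an irreducible affine variety $E$, an element $v\in A^q\otimes K[E][t]$ and an integer $\mu\ge0$ such that
\[
F(v)=t^\mu g,\qquad g\in A\otimes K[E][t],
\]
where $g|_{t=0}$ is a dominant morphism $E\to Z$, and $g(E\times\mathbb A^1)\not\subseteq Y'$.
\end{lemma}

\begin{proof}
Work over an algebraic closure $L$ of $K(Z)$, and let $z_0\in X(L)$ be the generic point of $Z$. The image of $W=F^{-1}(X\setminus Y')$ contains a dense open subset of $X_L$. Take an irreducible curve in $X_L$ through $z_0$ which meets this subset, and an irreducible curve in $W_L$ dominating it. The smooth projective model of the second curve has a point above $z_0$. Expanding in a local parameter at that point gives $w\in W(L((t)))$ such that $F(w)$ has no pole and $F(w)|_{t=0}=z_0$.

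Multiply $w$ by a power of $t$ to obtain a power series $v$. By homogeneity $F(v)=t^\mu g$ with $g=F(w)$. Truncating $v$ at a sufficiently high order preserves the divisibility by $t^\mu$, the value $g|_{t=0}$, and the nonvanishing at $g$ of an equation of $Y'$. Finally let $K[E]\subseteq L$ be the algebra generated over $K[Z]$ by the coefficients of the truncation.
\end{proof}

\section{Polynomials with prescribed boundary values}\label{sec:construction}

In this section we fix a nonzero homogeneous covariant $F:A^q\to A$ of positive degree. Let $X$ be the closure of its image, and let $Y\subsetneq X$ be a closed $G$-stable cone. Choose $\beta$ as in Lemma~\ref{lem:descent}. Let $\Lambda\subseteq k$ be generated by the $\gamma_{ij}^l$, the coefficients of $\beta$, and the coefficients of $F$ in the basis $u$. Take $U$ from Lemma~\ref{lem:denominators}.

We may regard $\beta$ as a regular function on $U\times A$. It vanishes on $U\times Y$, and
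\[
Y'=\{a\in X\mid \beta(\,\cdot\,,a)=0\text{ identically on }U\}
\]
is a proper closed subvariety of $X$.

\begin{definition}\label{def:accessible}
A morphism $\psi:E\to X$ from an irreducible affine variety is \emph{accessible} if there are $v\in A^q\otimes K[E][t]$, $g\in A\otimes K[E][t]$ and $\mu\ge0$ with
\[
F(v)=t^\mu g,\qquad g|_{t=0}=\psi,\qquad g(E\times\mathbb A^1)\not\subseteq Y'.
\]
\end{definition}

For such a morphism there are $\nu\ge0$ and $0\ne\varepsilon\in K[U\times E]$ with
\[
\beta(g)\equiv t^\nu\varepsilon\pmod{t^{\nu+1}}.
\]
The field $K(U\times E)$ is separable over $\Omega$ because $K$ is perfect, so it is separable over $k$. Apply Lemma~\ref{lem:chart} to $\Lambda\subseteq K[U\times E][\varepsilon^{-1}]$. We obtain a nonempty affine open set $O\subseteq U\times E$ such that
\begin{equation}\label{eq:chart}
K[O]=\Lambda[z,\eta^{-1},\theta]/(p),\qquad \varepsilon\in K[O]^\times .
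\end{equation}
We fix these choices for each accessible morphism, and write $E^\circ$ for the projection of $O$ to $E$. This is a dense open subset. Every point of $E^\circ(K)$ lifts to $O(K)$, since its fiber is a nonempty open subset of an affine space over $K$.

\begin{proposition}\label{prop:interpolation}
Let $\psi_i:E_i\to X$, $i=1,\dots,s$, be accessible morphisms. Then there is a polynomial $f$ such that
\[
\bigcup_{i=1}^s\psi_i(E_i^\circ(K))\ \subseteq\ \im f\ \subseteq\
\{0\}\cup(X\setminus Y)(K)\cup\bigcup_{i=1}^sG(K)\,\psi_i(E_i(K)).
\]
\end{proposition}

\begin{proof}
Attach the index $i$ to all data belonging to $\psi_i$, and write $z^{(i)}$ for the variables $z$ in \eqref{eq:chart}. All vectors and maps are written in the basis $u$. Thus $F$ and $\beta$ have coefficients in $\Lambda$, while $v_i$ and $g_i$ have coordinates in $K[O_i][t]$. We work in the domain
\[
R=\Lambda[z^{(1)},\tau_1,\dots,z^{(s)},\tau_s],
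\]
where the $\tau_i$ are new variables.

\medskip
\noindent{\bf Step 1: disjoint hypersurfaces.}
Put $p_{i0}=p_i(z^{(i)},0)$, and define recursively
\[
H_i=\eta_i\Phi_1\cdots\Phi_{i-1},\qquad
\Phi_i=\frac{p_i(z^{(i)},\,p_{i0}H_i\tau_i)}{p_{i0}} .
\]
Expanding the numerator in its last argument shows that
\begin{equation}\label{eq:Phi}
\Phi_i\in1+H_i\tau_iR .
\end{equation}
Hence the ideals $(\Phi_i)$ are pairwise comaximal, and $\eta_i$ is invertible modulo $\Phi_i$. So there is a homomorphism of $\Lambda[z^{(i)}]$-algebras
\[
\bar\sigma_i:K[O_i]\to R/(\Phi_i),\qquad\theta\mapsto p_{i0}H_i\tau_i .
\]
Fix $N>\mu_i+\nu_i$ for all $i$. As $\partial p_i/\partial\theta$ is invertible in $K[O_i]$, Hensel's lemma lifts $\bar\sigma_i(\theta)$ to a root of $p_i$ modulo $\Phi_i^N$. This lifts $\bar\sigma_i$ to a homomorphism into $R/(\Phi_i^N)$. We extend it to a homomorphism of $\Lambda$-algebras
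\[
\sigma_i:K[O_i][t]\to R/(\Phi_i^N),\qquad t\mapsto\Phi_i .
\]

\medskip
\noindent{\bf Step 2: interpolation.}
By the Chinese remainder theorem there is $v\in R^{dq}$ with $v\equiv\sigma_i(v_i)$ modulo $\Phi_i^N$ for all $i$. Then
\[
F(v)\equiv\Phi_i^{\mu_i}\sigma_i(g_i)\pmod{\Phi_i^N}.
\]
By comaximality, $F(v)=\Phi_1^{\mu_1}\cdots\Phi_s^{\mu_s}g$ for some $g\in R^d$. Set $\kappa_i=\prod_{j\ne i}\Phi_j^{\mu_j}$, which is invertible modulo every power of $\Phi_i$. Cancelling $\Phi_i^{\mu_i}$ in the domain $R$, we get
\begin{equation}\label{eq:jet}
\kappa_ig\equiv\sigma_i(g_i)\pmod{\Phi_i^{\nu_i+1}}.
\end{equation}
Since $\beta$ is homogeneous, it follows that
\[
\kappa_i^{\deg\beta}\beta(g)\equiv\Phi_i^{\nu_i}\sigma_i(\varepsilon_i)\pmod{\Phi_i^{\nu_i+1}}.
\]
The element $\varepsilon_i$ is a unit of $K[O_i]$. Therefore
\begin{equation}\label{eq:beta}
\beta(g)=\Phi_1^{\nu_1}\cdots\Phi_s^{\nu_s}\beta_1,
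\end{equation}
where $\beta_1\in R$ is invertible modulo each $\Phi_i$. The same is true of $1-\Phi_1\cdots\Phi_s$. By the Chinese remainder theorem again, we can choose
\[
\lambda\in\beta_1(1-\Phi_1\cdots\Phi_s)R\quad\text{with}\quad
\lambda\equiv\kappa_i\pmod{\Phi_i}\ \text{ for all }i.
\]
Put $\phi=\lambda g$. By \eqref{eq:Phi} every $\Phi_i$ has constant term $1$, so $\phi$ has no constant term. By \eqref{eq:jet},
\begin{equation}\label{eq:boundary}
\phi\equiv\bar\sigma_i(g_i|_{t=0})\pmod{\Phi_i}.
\end{equation}
Let $f$ be the polynomial which Lemma~\ref{lem:denominators} assigns to $\phi$.

\medskip
\noindent{\bf Step 3: the values.}
Take $b\in U(K)$ and values $\xi$ in $K$ for the variables of $R$. Put $a=\sum_l\phi_l(b;\xi)b_l$.

Suppose that no $\Phi_i$ vanishes at $(b;\xi)$. Then $a$ is a scalar multiple of a value of $F$, so $a\in X$. If $\lambda(b;\xi)=0$, then $a=0$. Otherwise $\beta_1(b;\xi)\ne0$, and \eqref{eq:beta} gives $\beta(b,a)\ne0$. Hence $a\notin Y$.

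Suppose that $\Phi_i(b;\xi)=0$. Composing $\bar\sigma_i$ with evaluation at $(b;\xi)$ gives a point $(b',x)\in O_i(K)$. The elements of $\Lambda$ take the same values at $b'$ and at $b$. In particular these two bases have the same structure constants, so $b'_l\mapsto b_l$ defines an automorphism $\alpha\in G(K)$. By \eqref{eq:boundary}, $\phi(b;\xi)$ is the coordinate vector of $\psi_i(x)$ in the basis $b'$. Thus $a=\alpha(\psi_i(x))$. This proves the second inclusion of the proposition.

Finally let $x\in E_i^\circ(K)$. Lift it to $(b,x)\in O_i(K)$, with coordinates $z,\theta$ as in \eqref{eq:chart}. At this point $\eta_i\ne0$, hence $p_{i0}\ne0$. Set
\[
z^{(i)}=z,\qquad\tau_i=\frac{\theta}{p_{i0}\eta_i},
\]
and let all other variables be zero. Then $\Phi_j=1$ for $j\ne i$, so $H_i=\eta_i$ and $\Phi_i=0$. The corresponding point of $O_i$ is $(b,x)$, and therefore $a=\psi_i(x)$. This proves the first inclusion.
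\end{proof}

\section{The description of the images}\label{sec:main}

We begin with the case $X=A$. Here straight lines serve as arcs, so no extension of the ground field is needed.

\begin{theorem}\label{thm:diophantine}
Let $S\subseteq A$ contain the set $\{a\in A\mid\beta_0(a)\ne0\}$ for some nonzero homogeneous polynomial function $\beta_0$. Then $S$ is the image of a polynomial if and only if $S$ is invariant, Diophantine, and contains $0$. If in addition $S$ is a cone, the polynomial can be chosen homogeneous.
\end{theorem}

\begin{proof}
Only the sufficiency needs proof. Let $Y_0$ be the Zariski closure of $\{0\}\cup K(A\setminus S)$. By hypothesis this is a proper closed cone, and it is stable under $G(K)$. Over an infinite perfect field the rational points of a connected linear algebraic group are dense \cite[Corollary 18.3]{B}. So $Y_0$ is stable under the identity component of $G$, and has finitely many translates under $G(\bar K)$. Their union $Y$ is a proper closed $G$-stable cone. It is Galois stable, hence defined over $K$, and $(A\setminus Y)(K)\subseteq S$.

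Apply Section~\ref{sec:construction} with $F=\mathrm{id}_A$ and $X=A$. Write $S=\psi(E_0(K))$ with $E_0$ affine, and choose a $K$-point $a\in A\setminus Y'$. The restriction of $\psi$ to any irreducible closed subvariety of $E_0$ is accessible. Indeed, take $v=g=\psi+ta$ and $\mu=0$; the leading coefficient of $\beta(g)$ in $t$ is $\beta(\,\cdot\,,a)\ne0$.

By noetherian induction there are irreducible closed subvarieties $E_1,\dots,E_s$ of $E_0$ with $E_0=\bigcup_iE_i^\circ$. For these, Proposition~\ref{prop:interpolation} gives $S\subseteq\im f\subseteq S$. The last assertion is Lemma~\ref{lem:homogenize}.
\end{proof}

We come to the main result of the paper.

\begin{theorem}\label{thm:main}
Let $K$ be algebraically closed.

{\rm (i)} Let $X$ be the closure of the image of a homogeneous covariant of positive degree. Every invariant constructible subset $S\subseteq X$ which contains a cone dense in $X$ is the image of a polynomial.

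{\rm (ii)} A subset of $A$ is the image of a homogeneous polynomial if and only if it is an invariant constructible cone with the same closure as the image of some homogeneous covariant of positive degree.

{\rm (iii)} A Zariski dense subset of $A$ is the image of a homogeneous polynomial if and only if it is an invariant constructible cone. For $A=M_n(K)$ the same holds for the dense subsets of $sl_n(K)$.
\end{theorem}

\begin{proof}
(i) We may assume $X\ne\{0\}$. The set $K^\times(X\setminus S)$ is constructible and is disjoint from a dense subset of the irreducible variety $X$. So it is not dense. Hence the closure $Y$ of $\{0\}\cup K^\times(X\setminus S)$ is a proper closed $G$-stable cone in $X$, and $X\setminus Y\subseteq S$. Apply Section~\ref{sec:construction} to the given covariant and this $Y$.

We claim that for every closed $T\subseteq X$ there are finitely many accessible morphisms $\psi_i:E_i\to X$ with
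\[
\psi_i(E_i)\subseteq S,\qquad S\cap T\subseteq\bigcup_i\psi_i(E_i^\circ).
\]
We use noetherian induction on $T$. Let $Z$ be an irreducible component of $\overline{S\cap T}$. Lemma~\ref{lem:arcs} gives an accessible morphism $\psi:E\to Z$ which is dominant. Since $S$ contains a dense open subset of $Z$, we may shrink $E$ so that $\psi(E)\subseteq S$. By Chevalley's theorem $\psi(E^\circ)$ contains a dense open subset of $Z$. After doing this for each component, the points of $S\cap T$ not yet covered lie in a proper closed subset of $T$. The induction hypothesis applies to that subset, and the claim follows.

For $T=X$, Proposition~\ref{prop:interpolation} now gives $S\subseteq\im f\subseteq S$.

(ii) The conditions are necessary, because a homogeneous polynomial is itself a covariant. They are sufficient by (i) and Lemma~\ref{lem:homogenize}.

(iii) Use (ii) with the covariant $x$, respectively $[x,y]$. The latter has dense image in $sl_n(K)$; in fact every matrix of trace zero is a commutator \cite{AM}.
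\end{proof}

\begin{corollary}\label{cor:open}
Let $K$ be algebraically closed, and let $V\subseteq A$ be a nonempty invariant open set.

{\rm (i)} If $K^\times V=V$, then $V\cup\{0\}$ is the image of a homogeneous polynomial.

{\rm (ii)} The set $V$ itself is the image of a polynomial if and only if $0\in V$ and $A\setminus V$ contains no hypersurface.
\end{corollary}

\begin{proof}
Statement (i) is a special case of Theorem~\ref{thm:main} (iii). If $A\setminus V$ contains no hypersurface, then $K(A\setminus V)$ has dimension less than $d$, and Theorem~\ref{thm:diophantine} applies. Conversely, if $\im f$ misses a hypersurface $\{\omega=0\}$, then the polynomial function $\omega\circ f$ has no zero. So it is constant, and $\im f$ is not dense.
\end{proof}

\begin{remark}
(i) For matrices, Corollary~\ref{cor:open} (i) settles the case left undecided in \cite[Section 4]{S}. Part (ii) shows that the hypothesis involving $\beta_0$ cannot be dropped from Theorem~\ref{thm:diophantine}: the complex matrices with determinant different from $1$ do not form an image.

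(ii) The diagonalizable matrices in $M_n(\mathbb C)$ form the image of a homogeneous polynomial. In a complex simple Lie algebra, the semisimple elements form the image of a homogeneous Lie polynomial, and so does the complement of the minimal nonzero nilpotent orbit.

(iii) Let $n\ge2$ and $0\in\Delta\subseteq K$. By Theorem~\ref{thm:diophantine}, if $\Delta$ is Diophantine, then the nonscalar matrices together with the $\delta I$, $\delta\in\Delta$, form an image. One may take $\Delta=[-1,1]$ over $\mathbb R$, or the set of squares over $\mathbb Q$.
\end{remark}

\section{The case of matrix algebras}\label{sec:matrices}

In this section $K$ is algebraically closed, $A=M_n(K)$ and $n\ge2$. The construction above uses many variables, and we first show that this can be avoided.

\begin{lemma}\label{lem:generators}
{\rm (i)} For every $s$, the algebra $M_n(K[t_0,\dots,t_n])^s$ is generated by two elements as an algebra without unit.

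{\rm (ii)} The algebra $M_n(K[t_1,\dots,t_n])^s$ has two elements $x,y$ such that each of its elements is a linear combination of words of length $N$ in $x,y$, for all sufficiently large $N$.
\end{lemma}

\begin{proof}
Choose nonzero $\lambda_{ja}\in K$, $1\le j\le s$, $1\le a\le n$, in general position, in the following sense. For $a\ne b$, the differences $\lambda_{ja}-\lambda_{jb}$ are nonzero and pairwise distinct, and the quotients $\lambda_{ja}/\lambda_{jb}$ are pairwise distinct. Let the $j$th components of $x$ and $y$ be
\[
t_0I+\diag(\lambda_{j1},\dots,\lambda_{jn})\quad\text{and}\quad
\diag(t_1,\dots,t_n)+\sum_{a\ne b}e_{ab}.
\]

(i) By Vandermonde's determinant, the span of the elements $(\mathrm{ad}\,x)^iy$ contains each off-diagonal matrix unit of each component. Their products give the diagonal units. The elements $e_{aa}xe_{aa}$ and $e_{aa}ye_{aa}$ then supply the variables $t_0,\dots,t_n$.

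(ii) Put $t_0=0$. For all large $N$, the span of the words $x^iyx^{N-1-i}$ contains the off-diagonal units, again by Vandermonde's determinant. Hence the identity element is a combination of words of length $N$ for all large $N$. By (i) every element is a combination of words. Multiplying these by suitable expressions for the identity makes their lengths equal.
\end{proof}

\begin{theorem}\label{thm:two}
{\rm (i)} The image of any polynomial on $M_n(K)$ is the image of a polynomial in two variables.

{\rm (ii)} The image of a homogeneous polynomial is the image of a homogeneous polynomial in two variables.

{\rm (iii)} The image of a homogeneous polynomial is the image of a polynomial which is homogeneous in each of its variables.
\end{theorem}

\begin{proof}
Let $S$ be the image of $f(x_1,\dots,x_m)$. In case (i), let $J$ be the set of matrices of $S$ in Jordan normal form, and put $r=n+1$. In case (ii), keep only those which are nilpotent or have the eigenvalue $1$, and put $r=n$. In both cases $J$ is constructible and $\dim J<r$.

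There are finitely many polynomial maps $\chi_j:K^r\to M_n(K)^m$ with
\[
J\subseteq\bigcup_{j=1}^sf(\chi_j(K^r)).
\]
To see this, let $Z$ be an irreducible component of $\overline J$. Choose an irreducible closed subvariety $E\subseteq M_n(K)^m$ with $\dim E=\dim Z$ and $\overline{f(E)}=Z$. Apply Lemma~\ref{lem:chart} to $K\subseteq K[E]$, and put $p_0=p(z,0)$. The substitution $\theta=p_0\eta\tau$ identifies a dense open subset of $E$ with the closed hypersurface $p(z,p_0\eta\tau)/p_0=0$ in $K^{\dim E+1}\subseteq K^r$. The inclusion of this open subset in $M_n(K)^m$ therefore extends to a polynomial map on $K^r$. Its composite with $f$ covers a dense open subset of $Z$, and noetherian induction deals with the rest of $J$.

By Lemma~\ref{lem:generators} there are polynomials $w_1(x,y),\dots,w_m(x,y)$ whose values at the two generators have $j$th components forming the tuple $\chi_j$. In case (ii) they can be chosen homogeneous of the same degree. The image of $f(w_1,\dots,w_m)$ lies in $S$ and contains $J$. It is invariant, and in case (ii) it is a cone. So it equals $S$. This proves (i) and (ii).

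For (iii), note that $\tr(u_i)\in k$, for example by Lemma~\ref{lem:descent} (i) applied to $y\mapsto\tr(y)y$. By the proof of Lemma~\ref{lem:denominators} there is a nonzero polynomial function $c(u)$ such that $c(u)\tr(y)$ is a multiplier. Passing to a component, we may assume that $c$ is homogeneous in each $u_i$. Substitute
\[
x_j\longmapsto c(u)^{2m-1}\,x_j\,\tr(y_jy_j')\prod_{i\ne j}\tr(x_iy_i)\tr(y_i'),\qquad j=1,\dots,m.
\]
These are polynomials of the same multidegree, so the result is homogeneous in each variable.

Given $(a_1,\dots,a_m)$, take $x_j=a_j$ if $a_j\ne0$, and any nonzero $x_j$ otherwise. Choose a nonscalar $y_j$ with $\tr(x_jy_j)=1$. Then choose $y_j'$ of trace $1$ such that $\tr(y_jy_j')$ is $1$ in the first case and $0$ in the second. For $c(u)\ne0$ the substitution gives a nonzero multiple of $(a_1,\dots,a_m)$. Both images are cones, so they coincide.
\end{proof}

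Call an orbit of $K^\times\times\mathrm{PGL}_n(K)$ on $M_n(K)\setminus\{0\}$ a \emph{ray}. In small sizes the possible closures are known, and our results give explicit lists.

\begin{corollary}\label{cor:small}
Let $K$ have characteristic zero.

{\rm (i)} The images of homogeneous polynomials on $M_2(K)$ are exactly the following sets: $\{0\}$; the scalar matrices; $sl_2(K)$; the set $sl_2(K)$ with the nonzero nilpotent matrices removed; and $M_2(K)$ with an arbitrary finite set of rays removed.

{\rm (ii)} Let $\omega$ be a primitive cube root of unity. The images of homogeneous polynomials on $M_3(K)$ contained in $sl_3(K)$ are exactly the following sets: $\{0\}$; the set $sl_3(K)$ with an arbitrary finite set of rays removed; and the four sets formed by $0$, the ray of $\diag(1,\omega,\omega^2)$, and any selection from the two nonzero nilpotent conjugacy classes.
\end{corollary}

\begin{proof}
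Outside the nilpotent cone, consider the map to $\mathbb P^1$ given by
\[
a\mapsto(\tr(a)^2:\det a)\ \text{ on }M_2(K),\qquad
a\mapsto(\tr(a^2)^3:\tr(a^3)^2)\ \text{ on }sl_3(K).
\]
Each fiber consists of finitely many rays, and all but finitely many fibers consist of one ray. There are also only finitely many nilpotent rays. So in both spaces the dense invariant constructible cones are the complements of finite sets of rays. All of them are images by Theorem~\ref{thm:main} (iii).

By \cite[Theorem 1]{KMR1}, an image on $M_2(K)$ which is not dense is one of the first four sets in (i). These are realized by $0$, $[x,y]^2$, $[x,y]$ and $[x,y]^3$.

By \cite[Theorem 4 and Example 1]{KMR2}, a nonzero image in $sl_3(K)$ which is not dense consists of matrices with eigenvalues of the form $\gamma,\gamma\omega,\gamma\omega^2$, and such an image exists. It contains a matrix which is not nilpotent, since the algebra of generic matrices is a domain. Thus it contains the ray of $\diag(1,\omega,\omega^2)$ as a dense subset. The closure of this ray is obtained by adding all nilpotent matrices, as one sees from the companion matrices of $t^3-\gamma^3$. Theorem~\ref{thm:main} (ii) shows that all four sets occur.
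\end{proof}

\begin{remark}
For matrices, the condition on the closure in Theorem~\ref{thm:main} (ii) is birational. An irreducible closed invariant cone $X$ satisfies it as soon as there is a dominant equivariant rational map $M_n(K)^q\dashrightarrow X$. Indeed, the denominator of such a map in lowest terms is invariant, because $\mathrm{PGL}_n$ has no nontrivial characters. So the numerator $P$ is a covariant, say of degree $e$. Then $\tr(x_0)^{e+1}P(x/\tr(x_0))$ is a homogeneous covariant with dense image in $X$. Conditions of this kind are studied under the name of versality in \cite{DR}.
\end{remark}

Thus, for homogeneous polynomials over an algebraically closed field, all that remains of Kaplansky's question is the following problem. For prime $n$ it contains the question of whether the generic division algebra of degree $n$ is cyclic, cf.\ \cite[Section 3]{S}.

\begin{problem}
For $n\ge3$, determine the closed invariant cones in $M_n(K)$ which are equivariantly dominated by some $M_n(K)^q$.
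\end{problem}

\end{document}
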